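# The speed of adaptation with and without sex: a proof of Fisher's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Moran population of size $N$ in which selective sweeps overlap at all times. With $K$ recombining loci and fixed parameters, locus $k$ accumulates mutations at the long-run rate $(2+o(1))s_k\log N/(\log\log N)^2$. For $K=1$ this proves, with the sharp constant, the rate predicted by Yu, Etheridge and Cuthbertson. For $K\ge2$ and equal effects, it shows that recombination multiplies the speed of adaptation by the number of loci, as Fisher argued in 1930. A gain at least proportional to $K$ persists up to $K\asymp(\log N/\log\log N)^2$. On a continuous chromosome the speed is at least $(\log N)^{2-o(1)}$.

## 1. Introduction

Yu, Etheridge and Cuthbertson [1] computed the probability that two competing sweeps both succeed. The question behind their work is how fast a large population adapts when sweeps compete all the time, and how much recombination helps. Fisher [2] argued that the gain is "the number of different loci in the sexual species, the genes in which are freely interchangeable in the course of descent".

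### The model

There are $N$ individuals with genotypes $g^1,\dots,g^N\in\mathbb Z^K$. The coordinate $g_k$ is the net number of beneficial mutations at locus $k$, a non-recombining block with unlimited sites. Fitness is $f(g)=\sum_ks_kg_k$ with $s_k>0$. Write $f_i=f(g^i)$.

* **Mutation.** Each $g^i_k$ changes by $\pm1$ at rate $\mu_k^\pm$, where $\mu_k^+>0$ and $\mu_k^-\ge0$.
* **Resampling.** For each ordered pair $(i,j)$, a copy of $i$ replaces $j$ at rate $1/N$.
* **Selection.** A copy of $i$ replaces $j$ at the further rate $(f_i-f_j)^+/N$.
* **Recombination.** For each nonempty proper set $S$ of loci, the $S$-coordinates of $j$ are overwritten by those of $i$ at rate $r_S/N$.

Let $\mu=\sum_k(\mu_k^++\mu_k^-)$ and $r=\sum_Sr_S$. Let $m$ and $\bar x_k$ be the population means of $f$ and $g_k$. The long-run speeds
$$V=\lim_{t\to\infty}m(t)/t,\qquad v_k=\lim_{t\to\infty}\bar x_k(t)/t$$
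exist almost surely and do not depend on the initial state (§2).

### Previous results

For $K=1$ this is the model of Yu, Etheridge and Cuthbertson [5]. They proved $V\ge(\log N)^{1-o(1)}$. Their heuristic, with a misprint corrected in [6], predicts the order $\log N/(\log\log N)^2$. Kelly proved an upper bound of this order [6]. He also proved a lower bound of this order for the fittest individual, on a fixed time interval [7].

The constant $2s$ was predicted in [8, 9]. Schweinsberg [11] proved the corresponding formula for a closely related model in a regime where $s,\mu\to0$, and noted that the case of fixed parameters was open. Still rarer mutations are treated in [10, 17].

With recombination, the rigorous results I know on competing sweeps concern a bounded number of beneficial mutations [1, 12, 13]. Fisher's factor $K$ is supported by the heuristics and simulations of Maynard Smith [3] and Park and Krug [4]. For many loci, the approximations in [14, 15, 16] give speeds that grow about logarithmically with $N$, or more slowly.

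### New results

Throughout, $L=\log N$, $\ell=\log\log N$ and $q=L/\ell$.

**Theorem 1 (Fisher's law).** *Fix $K\ge1$ and all parameters. If $K\ge2$, assume $r_{\{k\}}>0$ for every $k$. Then for every $k$, as $N\to\infty$,*
$$v_k\sim\frac{2s_k\log N}{(\log\log N)^2}.$$

Each locus therefore adapts as fast as if the others were absent. When all $s_k=s$, the population without recombination is a one-locus model, so $V_{\rm sex}/V_{\rm asex}\to K$, however small the recombination rates are.

The hypothesis holds for two loci with crossover, for free recombination, and for independent crossovers along a chromosome. It excludes the scheme with exactly one crossover per mating when $K\ge3$.

**Theorem 2 (many loci).** *Fix $s,A>0$. Let $K\ge2$ and the rates depend on $N$, with $s_k=s$, $\mu_k^-=0$, $\mu,r\le A$, and $\mu_k^+,r_{\{k\}}\ge L^{-A}$ for all $k$. There is $c=c(s,A)>0$ such that for large $N$,*
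$$V\ge c\,\min\{K,q^2\}\,L/\ell^2 .$$

So bounded total rates of mutation and recombination can give a speed of at least $c(\log N)^3/(\log\log N)^4$.

In the *continuous chromosome model*, a genotype is a finite set $g\subset[0,1]$, viewed as a counting measure, and $f(g)=s|g|$. Mutation adds a uniform point at rate $\mu$. For each ordered pair $(i,j)$, at rate $r/N$, a uniform cut point and a uniform side are chosen, and $j$ is overwritten by $i$ on that side. Resampling and selection are as before.

**Theorem 3 (continuous chromosome).** *Fix $s,\mu,r>0$. There is $c>0$ such that $V\ge c(\log N)^2/(\log\log N)^3$ for large $N$. Hence $V_{\rm sex}/V_{\rm asex}\ge c'\log N/\log\log N$.*

I do not prove matching upper bounds in Theorems 2 and 3. All three results are asymptotic, and they do not assess the accuracy of the existing approximations at moderate $N$.

The scales of time and fitness come from [8, 11], and the use of logarithmic class sizes from [10]. Following an allele through changing backgrounds, and cutting a chromosome into nearly asexual blocks, are ideas from the heuristic literature [14, 16]. The main new tool is the supermartingale of Lemma 5. It compares each individual with those having an equally good background, and so controls hitchhiking without any assumption on linkage disequilibrium.

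## 2. General estimates

"With high probability" (w.h.p.) means with probability tending to 1 as $N\to\infty$. Let $\mathcal A$ be the generator and $\pi$ the empirical distribution of genotypes. The individual changed by an event is its *target*. Selection never lowers the fitness of its target. We call all other events *neutral*. Each individual is the target of neutral events at rate $\nu=1+\mu+r$.

Fix $N$. In each unit of time, with probability bounded below, the only neutral events are resamplings in which one fittest individual replaces all the others. The population is then monomorphic. All genetic differences are bounded by the number of mutations since the last such time. So the process, taken modulo the mutations common to everyone, is regenerative, and the speeds exist. It has a stationary version in which all differences have finite moments. We always use this version.

If $F$ is a function of the state such that $F-m$ is stationary and grows at most polynomially in the differences, then
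$$\mathbb E\,\mathcal AF=V.\tag{1}$$
In the drift of $\sum_i\psi(g_k^i)$, resampling and recombination cancel on interchanging $i$ and $j$. Therefore
$$\mathcal A\sum_i\psi(g^i_k)=\sum_i(f_i-m)\psi(g_k^i)+\text{mutation terms}.\tag{2}$$
Similarly, $\mathcal Am$ is $\operatorname{Var}_\pi f$ plus a constant mutation term.

Order the fitnesses as $f_{(1)}\ge f_{(2)}\ge\cdots$, and put
$$W=f_{(1)}-m,\qquad G=f_{(1)}-f_{(2)},\qquad V_*=\max(V,0)+\sqrt L .$$
The downward jumps of $f_{(1)}$ have expected total size at most $\nu\,\mathbb EG$ per unit time.

**Lemma 1.** *In both models, with $C$ depending only on an upper bound for $\nu$,*
$$\mathbb EG\le C\sqrt{L+V_*}\le 2CV_*,\qquad \mathbb E(W-u)^+\le C(LV_*/u+1)\quad(u>0).$$
*In particular $\mathbb EW\le C\sqrt{LV_*}$.*

*Proof.* For $N\ge4$ we have $f_{(1)}-f_{(3)}\le2W$. The fittest individual has selective births at rate $W$, and each raises $f_{(2)}$ by $G$. Also $f_{(2)}$ falls at rate at most $2\nu$, by at most $2W$. So (1) gives
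$$\mathbb EG^2\le2\,\mathbb E[WG]\le2V+8\nu\,\mathbb EW.\tag{3}$$

Now let $F=\theta^{-1}\log\sum_ie^{\theta f_i}$, and let $p_i$ be the probability weights proportional to $e^{\theta f_i}$. A selective replacement of $j$ by $i$ raises $\theta F$ by $\log(1+p_i-p_j)\ge(p_i-p_j)/2$. Selection therefore contributes at least $\frac12\sum_ip_i(f_i-m)$ to $\mathcal A(\theta F)$. This is at least $\frac12(W-L/\theta)^+$, because $p$ has entropy at most $L$.

A neutral event with target $i$ lowers $\theta F$ by at most $-\log(1-p_i)$. This is at most $1+\theta G$ for the fittest individual and at most $2p_i$ for the others. By (1),
$$\mathbb E(W-L/\theta)^+\le2\theta(V+\nu\,\mathbb EG)+6\nu .$$
Taking $\theta=1/(8\nu)$ and using $G\le2W$ gives $\mathbb EW\le C(L+V_*)$. Then (3) bounds $\mathbb EG$. Finally take $\theta=L/u$. ∎

For finitely many loci, put $y_k=\max_ig_k^i$ and $R=\sum_ks_k(y_k-\bar x_k)\ge W$. For $K=1$ we have $R=W$.

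**Lemma 2.** *Under the assumptions of Theorem 1 or 2:*

*(a) If $K\ge2$, then $\mathbb E\,s_k(y_k-\bar x_k)\le\mathbb EW+CV_*/r_{\{k\}}$.*

*(b) There is $\mathcal E\ge0$ with $\mathbb P(\mathcal E>u)\le e^{-u}$ such that*
$$\sup_{t\le T}y_k(t)-y_k(0)\le\frac2\ell\Big(L+\int_0^TW\,dt+\mu\sqrt L\,T+\mathcal E\Big).$$

*(c) Suppose $T\ge1$ and $K,T,\mathbb ER\le L^{O(1)}$. Then w.h.p. all genotypes present during $[0,T]$ lie within sup-distance $B=C\ell K^2T(L+\mathbb ER)$ of $\bar x(-1)$.*

*Proof.* (a) At rate $r_{\{k\}}$, a given carrier of the level $y_k$ donates locus $k$ to a uniformly chosen individual. The result has mean fitness $m+s_k(y_k-\bar x_k)$. Hence $\mathcal Af_{(1)}\ge r_{\{k\}}\big(s_k(y_k-\bar x_k)-W\big)-\nu G$. Apply (1).

(b) By (2), $\exp(-\int_0^tW-\mu\sqrt L\,t)\sum_ie^{\ell g_k^i/2}$ is a supermartingale. Apply the maximal inequality.

(c) Put $B_0=\ell KT(L+\mathbb ER)$ and $c_k=\bar x_k(-1)$. The downward jumps of $m$ accumulate at mean rate at most $C(R+1)$. By (b) and Markov's inequality, w.h.p. we have $m\ge m(-1)-B_0$ and $y_k\le c_k+B_0$ for all $k$, throughout $[-1,T]$. Stop the process if this fails.

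With $B_1=CKB_0$, any individual with $g_k\le c_k-B_1$ then has $f-m\le-B_0$. By (2), the sum $Z=\sum_i\min\{e^{c_k-B_1-g^i_k},N^2\}$ satisfies
$$\mathcal AZ\le-\tfrac12B_0Z+CKB_0N.$$
So $Z$ has mean at most $N^{1+o(1)}$ at time $0$, and it reaches $N^2$ during $[0,T]$ with probability at most $N^{-1+o(1)}$. If it does not, all individuals have $g_k\ge c_k-B_1-2L$. ∎

Whenever we use (c), we condition on the past up to time $-1$ and stop the process on leaving the box. Inside the box:

* The sets $\{g_k\ge\lfloor\bar x_k\rfloor\}$ and $\{g_k\le\lceil\bar x_k\rceil\}$ each have frequency at least $1/(2B+1)$.
* The martingale part of $m$ has quadratic variation at most $N^{-1+o(1)}$, so w.h.p. it is uniformly $o(1)$.

**Lemma 3.** *Let $n_t$ be an adapted count with jumps $\pm1$ and downward rate at most $\Lambda n_t$, where $\nu\le\Lambda\le L^{O(1)}$. Put $n_*=e^{\sqrt L}$. For each statement below, the probability that the hypotheses hold and the conclusion fails is smaller than any prescribed power of $1/L$, if $C$ is large enough.*

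*(i) If $n_0\ge n_*$, then $n_t\ge n_0/4$ for all $t\le1/\Lambda$.*

*(ii) Let $P\ge16\Lambda n_*$. If the upward rate is at least $P-\nu n_t$ during at least half of $[0,1/\Lambda]$, then $n_{1/\Lambda}\ge P/(64\Lambda)$.*

*(iii) If the drift is at least $\beta_tn_t$ with $|\beta_t|\le\Lambda$, then $\log n_t\ge\log n_0+\int_0^t(\beta_u-1)\,du-C\ell$, up to the time when $n$ falls below $n_*$.*

*Proof.* (i) Compare with a pure death process and use Chernoff's bound.

(ii) If $n$ stays below $P/(16\Lambda)$, the integrated upward rate is at least $P/(4\Lambda)$ and the integrated downward rate is at most $P/(16\Lambda)$. By Poisson tail bounds, $n$ reaches $P/(16\Lambda)$. Then use (i).

(iii) With upward and downward rates $u$ and $d$, the drift of $1/n$ is
$$-\frac{u-d}{n(n+1)}+\frac{2d}{n(n^2-1)}\le-\frac{\beta-1}n .$$
Apply the maximal inequality to $n_t^{-1}\exp\int_0^t(\beta-1)$. ∎

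## 3. Proof of Theorem 1

### 3.1 Four estimates

Letting $T\to\infty$ in Lemma 2(b) and using Lemma 1 gives $V_*\le C\sqrt{LV_*}/\ell+C\sqrt L$. Hence
$$V_*\le CL/\ell^2,\qquad\mathbb ER\le Cq,\qquad\limsup_N\mathbb E(W/q-u)^+\le C/u.\tag{4}$$

Fix a locus $k$ and an integer $T\ge2$. Put $a=\ell/s_k$ and work on $[0,Ta]$. For $\gamma\in\mathbb Z^K$, the *class* $\gamma$ consists of the individuals with $g\ge\gamma$ coordinatewise. Let $n_t(\gamma)$ be its size.

Take a time grid of mesh $\delta\sim L^{-1/2}$ containing the multiples of $a/2$. For $t\ge\delta$, let $z(t)$ be the coordinatewise maximum of $\lfloor\bar x(u)\rfloor$ over grid times $0\le u\le t-\delta$. Put $\alpha=1-\ell^{-1/2}$.

**Rescaled units.** In the rest of §3.1, and in §§3.2–3.3, time is measured in units of $a$. The coordinate $g_j$ is measured from $\bar x_j(0)$ in units of $s_kq/s_j$. Put
$$U_t(\gamma)=L^{-1}\log n_t(\gamma)\le1,\qquad \|d\|=\sum_jd_js_k/s_j\quad(d\ge0).$$

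An individual inherited its locus $k$ from a unique ancestor at each earlier time $u$. Write that ancestor's genotype as $(x(u),b(u))$, where $x$ is coordinate $k$ and the *background* $b$ is the rest. Let $p(u)$ be the number of beneficial locus-$k$ mutations on this line during $[0,u]$, divided by $q$.

**Proposition 4.** *W.h.p. the following hold, with uniform errors, for all grid times $t\le t'\le T$. In (Z) and (B) we require $t>0$.*

**(Z)** $U_t(z(t))\ge1-o(1)$.

**(F)** *If $d\ge0$, $U_t(\gamma)-\|d\|\ge\ell^{-1/2}$ and $t'\ge t+1/\ell$, then*
$$U_{t'}(\gamma+d)\ge U_t(\gamma)-\|d\|+\int_{t+1/\ell}^{t'}\sum_j(\gamma_j+d_j-z_j)^+\,du-o(1).$$

**(D)** *The line of every individual alive at $t'$ satisfies*
$$U_{t'}\Big(\big(\min_{[t,t']}x,\ b(t')\big)-o(1)\Big)\ge\alpha\big(p(t')-p(t)\big)-\int_t^{t'}\big(p(u)-p(t)\big)du-o(1).$$

**(B)** *For each $t'$, some individual alive at $t'$ has $x(t')\ge z_k(t')$ and satisfies, for all $t\le t'$,*
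$$U_t\big(x(t)\wedge z_k(t),b(t)\big)-U_t\big(x(t),b(t)\big)\le\int_t^{t'}(x-z_k)^+du-\alpha\big(p(t')-p(t)\big)+o(1).$$

Estimate (F) says that large classes can pay for mutations and then grow. Estimate (D) says that deleting an individual's recent mutations gives an abundant class. Estimate (B) says that a common allele did not become common by hitchhiking. We first deduce the theorem, and prove the proposition in §§3.4–3.5.

By (4) and Lemma 2(b),
$$\mathbb Ey_j(0)\le C,\qquad\mathbb E\sup_{t\le T}y_j(t)\le CT,\tag{5}$$
and $(y_j(T)-y_j(0))^+$ is uniformly integrable as $N\to\infty$. Here and in §§3.2–3.3, $C$ does not depend on $T$. Also
$$\mathbb E[y_k(T)-y_k(0)]=\hat vT,\qquad \hat v=v_ka/q.$$
We must show that $\hat v\to2$.

### 3.2 The upper bound

Since $U\le1$, (D) shows that on every line $p$ increases by at most $2+o(1)$ in time $1/2$. Taking $t'=t+1$ in (D) then gives
$$\int_t^{t+1}\big(p(t+1)-p(u)\big)du\le1+o(1).$$
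Integrate over $t\in[0,T-1]$, using Riemann sums on the grid. An increment of $p$ at a time in $[1,T-1]$ receives weight $\frac12+o(1)$. So $p(T-1)-p(1)\le2(T-1)+o(1)$, and w.h.p.
$$y_k(T)-y_k(0)\le2T+7 .$$
By uniform integrability, $\limsup\hat v\le2+7/T$. Let $T\to\infty$.

### 3.3 The lower bound

Fix a small $\varepsilon>0$ and $C_0\ge1$. Put $\beta=\varepsilon^2/(8C_0)$, and take $T$ so large that $\varepsilon T/2>C_0+1+\beta^{-2}$. By (5), with probability at least $1-C/C_0$,
$$y_k(0)\le C_0,\qquad\sum_j\sup_{t\le T}y_j(t)\le C_0T.\tag{6}$$

**Claim.** Along any sequence of outcomes satisfying (6) and Proposition 4, with $N\to\infty$, we have $\liminf y_k(T)\ge(2-C\varepsilon)T$.

To prove this, evaluate functions at the last grid time before $t$. By Helly's theorem, pass to a subsequence on which $z$ converges pointwise on $(0,T]$ and $y_k(T)\to y$. Keep the same letters for limits. Put $z_k(t)=y$ for $t>T$, and define
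$$w(t)=\int_0^\infty e^{-u}z_k(t+u)\,du,\qquad\text{so that}\quad w'=w-z_k,\quad w(T)=y .$$

**Step 1: no large class is ahead of $w$.** Let $0<t<T$. Suppose that along a subsequence, some classes have $k$th coordinate tending to $\gamma_k$ and $\liminf U_t\ge u>0$. Then
$$\gamma_k+u\le w(t).\tag{7}$$

Indeed, partition $[t,T]$ by times $t_i$, and fix a small $\eta>0$. At each $t_i$ apply (F), spending all but $\eta$ of the current lower bound for $U$ on mutations at locus $k$. The sum $Y_i$ of the level and this lower bound satisfies
$$Y_0=\gamma_k+u,\qquad Y_{i+1}=Y_i+\int_{t_i}^{t_{i+1}}(Y_i-\eta-z_k)^+ ,$$
and the level $Y_i-\eta$ is present at time $t_{i+1}$. Let $\eta$ and the mesh tend to zero. The solution of $Y'=(Y-z_k)^+$ with $Y(t)=\gamma_k+u$ then has $Y(T)\le y=w(T)$. Since $(Y-w)'\ge Y-w$, this proves (7).

In particular, (Z) gives $w'=w-z_k\ge1$ on $(0,T)$.

**Step 2: ancestral lines stay below $w$.** Fix $t_1\in[\varepsilon T,T-1)$ and take the line given by (B) for $t'=t_1+1$. Both $p$ and $p-x$ are nondecreasing. They are bounded, by §3.2, (6) and $x(t')\ge z_k(t')$. Pass to a subsequence on which they converge pointwise.

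For $0<\Delta\le\min(t,1/2)$, put $\sigma=p(t)-p(t-\Delta)\le2$. By (D),
$$\liminf U_t\big((x(t)-\sigma,b(t))-o(1)\big)\ge(1-\Delta)\sigma.\tag{8}$$
If $\sigma>0$, then (7) gives $x(t)\le w(t)+2\Delta$. If $\sigma=0$, then $x(t)\le x(t-\Delta)$. Iterating with $\Delta=t/n$ and letting $n\to\infty$ gives $x(t)\le\max\{w(t),x(0)\}$. Since $w(t)\ge t$ and $x(0)\le C_0$,
$$D:=w-x\ge0\quad\text{on }[C_0,t_1].$$

**Step 3: the line is usually close to $w$.** Put
$$\Xi(t_1)=w(t_1)-\int_{t_1}^{t_1+1}z_k .$$
We will show that $\Xi(t_1)\ge1-C\varepsilon$, so assume $\Xi(t_1)<1$.

Let $\Gamma(t)$ be the limit of the right side of (B). It is nonnegative, because the left side is. On $[t_1,t_1+1]$, both $x$ and $z_k$ are at most $x(t_1)+p(t_1+1)-p(t_1)$. Hence $\Gamma(t_1)\le x(t_1)-\int_{t_1}^{t_1+1}z_k$. Using $p(t_1)-p(t)\ge x(t_1)-x(t)$ and $w'=w-z_k$, we get for $0<t\le t_1$
$$0\le\Gamma(t)\le\Xi(t_1)-D(t)-\int_t^{t_1}(w-x\vee z_k).$$
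Since $w-x\vee z_k\ge\min(D,1)$, it follows that on $[C_0,t_1]$
$$0\le D\le1,\qquad\int_{C_0}^{t_1}D\le1,\qquad\Gamma\le\Xi(t_1).\tag{9}$$

The nondecreasing function $\Sigma=w+\sum_jz_j$ increases by at most $2C_0T$ on $(0,T)$. So the times $t$ with $\Sigma(t+\beta)-\Sigma(t-\beta)>\varepsilon$ have measure at most $4\beta C_0T/\varepsilon=\varepsilon T/2$. By (9) and the choice of $T$, there is $t\in[C_0+1,t_1]$ with
$$D(t)<\beta^2,\qquad\Sigma(t+\beta)-\Sigma(t-\beta)\le\varepsilon .$$

**Step 4: at this time the background is typical.** Pass to a subsequence on which $b(t)$ converges, allowing coordinates $-\infty$. Take $\Delta=\beta^2$. Then $\sigma\ge x(t)-x(t-\Delta)\ge\Delta-D(t)>0$.

By (8) and (F), we can raise the level of the class in (8) arbitrarily close to $Y=x(t)-\Delta\sigma\ge w(t)-3\beta^2$, and let it grow until time $t+\beta$. Then (7) gives
$$Y+\int_t^{t+\beta}\Big[(Y-z_k)+\sum_{j\ne k}(b_j(t)-z_j)^+\Big]\le w(t+\beta)=w(t)+\int_t^{t+\beta}(w-z_k).$$
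Therefore $\int_t^{t+\beta}\sum_{j\ne k}(b_j(t)-z_j)^+\le6\beta^2+\beta\varepsilon$, and so $b_j(t)\le z_j(t-\beta)+3\varepsilon$ for $j\ne k$.

Now apply (Z) at time $t-\beta$, and then (F) with $d=(4\varepsilon,\dots,4\varepsilon)$. This gives
$$\liminf U_t(z_k(t),b(t))\ge1-C\varepsilon .$$
On the other hand, (7) gives $\limsup U_t(x(t),b(t))\le D(t)\le\varepsilon$. By (B) and (9), $\Xi(t_1)\ge\Gamma(t)\ge1-C\varepsilon$.

**Step 5: integration.** An exponential variable of mean 1 stochastically dominates a uniform variable on $[0,1]$, so $\Xi\ge0$ everywhere. By Fubini's theorem and $z_k\ge0$,
$$(1-C\varepsilon)(T-1-\varepsilon T)\le\int_0^\infty\Xi=\int_0^\infty(y-z_k(u))\big(e^{-u}-(1-u)^+\big)du\le\frac y2 .$$
This proves the Claim.

It remains to take expectations. By (Z), $y_k(T)\ge-o(1)$ w.h.p. In all cases, $-\sum_jy_j(T)$ is at most the total rescaled downward movement of $f_{(1)}$, whose mean is $o(1)$ by Lemma 1. With (5) and uniform integrability, these two facts give $\limsup\mathbb E\,y_k(T)^-\le C$. Hence
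$$\liminf\hat v\,T\ge(2-C\varepsilon)(1-C/C_0)T-C .$$
Let $T\to\infty$, then $C_0\to\infty$ and $\varepsilon\to0$. This proves Theorem 1, given Proposition 4.

### 3.4 Proof of (Z) and (F)

We return to the original units. Lemma 2(c) gives $B=O(L\ell^2)$. Let $\mathcal B$ be the lattice box of radius $2B$ with the same centre. It suffices to consider $\gamma\in\mathcal B$. Put $\Lambda=L\ell^3$.

Let $n_S(\gamma)$ count the individuals with $g_j\ge\gamma_j$ for all $j\in S$. Let $e_j$ be the $j$th unit vector, and put
$$P(\gamma)=\sum_j\mu_j^+n(\gamma-e_j)+\sum_Sr_S\,n_S(\gamma)n_{S^c}(\gamma)/N .$$
Each event counted by $P(\gamma)$ produces a member of the class $\gamma$. It increases $n(\gamma)$ unless its target was already a member. So $n(\gamma)$ has upward rate at least $P(\gamma)-\nu n(\gamma)$. Its downward rate is at most $\Lambda n(\gamma)$, and its drift is at least $(f(\gamma)-m-\nu)n(\gamma)$.

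Let $t$ be a grid time with $\log n_t(\gamma)\ge L^{0.6}$. Let $d\ge0$ have $|d|=\sum_jd_j\le\sqrt L$, and put $\gamma'=(\gamma+d)\vee\lfloor\bar x(t)\rfloor$. We apply Lemma 3 in three stages.

1. Raise the coordinates to at least $\lfloor\bar x_j(t)\rfloor$, one at a time, by single-locus recombination. By (i) and (ii), each step takes time $1/\Lambda$ and lowers the logarithm of the class size by at most $C\ell$. For $K=1$ no recombination is needed.
2. Add the $|d|$ mutations one at a time. Each takes time $1/\Lambda$ and costs at most $\log(C\Lambda)$.
3. Use (iii) until time $t+\delta$. On this interval $m\le m(t+\delta)+1$.

A union bound shows that w.h.p., for all such $t,\gamma,d$,
$$\log n_{t+\delta}(\gamma')\ge\log n_t(\gamma)-|d|(\ell+C\log\ell)+\delta\big(f(\gamma')-m(t+\delta)\big)-C\ell.\tag{10}$$
By (i), $\log n(\gamma)$ also falls by at most $L^{0.55}$ during $[t,t+\delta]$.

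Iterate (10), carrying $\gamma'$ forward. In the step starting at $u$, the class has the form $\tilde\gamma\vee\zeta$. Here $\tilde\gamma$ is the initial class plus the mutations added so far, and we may take $\lfloor\bar x(u)\rfloor\le\zeta\le z(u+\delta)$. Thus
$$f(\tilde\gamma\vee\zeta)-m(u+\delta)\ge\sum_js_j\big(\tilde\gamma_j-z_j(u+\delta)\big)^++m(u)-m(u+\delta)-C .$$
The terms in $m$ telescope. Apart from the mutation costs, the accumulated error is $O(\delta B+\ell^2/\delta)=L^{1/2+o(1)}$.

Starting at time $0$ from the lowest corner of $\mathcal B$, with no mutations, gives
$$n_t(z(t))\ge Ne^{-L^{0.6}}\qquad\text{for all }t\in[\delta,Ta].\tag{11}$$
This proves (Z). In (F) there are at most $q$ mutations. Adding them as fast as (10) allows takes time $O(1/\ell)$, and (F) follows on rescaling.

### 3.5 Proof of (D) and (B)

Put $h=\lceil L/\ell^2\rceil$ and
$$J(\gamma)=\frac{P(\gamma)}{n(\gamma)+1},\qquad\mathcal J=h^{-K}\sum_{\gamma\in\mathcal B}J(\gamma).$$
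The harmonic sum $\sum_{i\le n(\gamma)}1/i$ lies in $[0,L+1]$ and has drift at least $J(\gamma)-\nu-\Lambda$. Since $|\mathcal B|\le\ell^Ch^K$,
$$\mathbb E\int_0^{Ta}\mathcal J\,dt\le L\ell^C.\tag{12}$$

Give each individual two marks, both inherited with locus $k$. The first is an integer $\kappa_i\le g^i_k$ in the range of the box. It is lowered when a deleterious mutation makes this necessary. The second is a weight $\omega_i>0$. It decays at exponential rate $s_k(g_k^i-\kappa_i)$, and is multiplied by $L^\alpha$ at each beneficial mutation at locus $k$.

Let $\gamma^i$ be $g^i$ with coordinate $k$ replaced by $\kappa_i$. Put
$$\Theta_i=\prod_{u\in\{0,\dots,h-1\}^K}n(\gamma^i-u)^{-\alpha/h^K},\qquad Z=\sum_i\omega_i\Theta_i .$$
Individual $i$ belongs to every class in this product.

**Lemma 5.** *$Z_t\exp(-\int^t\chi)$ is a supermartingale, where*
$$\chi=C(h+L^\alpha+\mathcal J^\alpha)+(1-\alpha)W.$$
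*Moreover $\int_0^{Ta}\chi\,dt=o(L)$ w.h.p.*

*Proof.* The last assertion follows from (4), (12), Jensen's inequality and $L^\alpha=Le^{-\sqrt\ell}$.

After an event, call $j$ a *child* of $i$ if its locus $k$ comes from $i$. An unchanged individual is its own child. Use primes for values after the event. By the arithmetic–geometric mean inequality, $\Theta'_j/\Theta_i$ is at most the average over $u$ of $\big(n(\gamma^i-u)/n'(\gamma'^j-u)\big)^\alpha$. So it suffices to show, for each $i$, that the average over $u$ of
$$\sum_{\text{events}}\text{rate}\cdot\Bigg[\sum_{j\text{ child of }i}\frac{\omega'_j}{\omega_i}\Big(\frac{n(\gamma^i-u)}{n'(\gamma'^j-u)}\Big)^\alpha-1\Bigg]\tag{13}$$
is at most $s_k(g^i_k-\kappa_i)+\chi$. Write $\gamma=\gamma^i-u$. Let $\mathcal C$ be this class, and $n\ge1$ its size.

*Resampling and selection.* For $j\in\mathcal C$, let $b_j$ be the rate at which $j$ replaces a non-member, and $d_j$ the rate at which a non-member replaces $j$. Let $b_*$ and $d_*$ be the same rates computed with fitness $f(\gamma)$. Then $b_j\ge b_*$, $d_j\le d_*$ and $b_*\le1+W$.

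Put $\rho=(n/(n+1))^\alpha$, so that $(n+1)\rho\le n+1-\alpha$. Events that enlarge $\mathcal C$ contribute
$$b_i\rho+\sum_{j\in\mathcal C}b_j(\rho-1)\le b_i-b_*+(1-\alpha)b_* .$$
Events that shrink $\mathcal C$ contribute at most $d_*-d_i$, because $(n/(n-1))^\alpha-1\le1/(n-1)$ for $n\ge2$. Replacements within $\mathcal C$ contribute
$$\frac1N\sum_{j\in\mathcal C}(f_i-f_j)\le\frac nN\big(f_i-f(\gamma)\big).$$
Finally $(b_i-d_i)-(b_*-d_*)=\frac{N-n}N(f_i-f(\gamma))$. The total is therefore at most
$$f_i-f(\gamma)+(1-\alpha)(1+W)\le s_k(g^i_k-\kappa_i)+Ch+(1-\alpha)W .$$

*Mutation and recombination.* Consider first the unchanged copy of $i$. Its ratio in (13) exceeds 1 only when another member of $\mathcal C$ is the target, and then by at most $1/(n-1)$. This contributes at most $\mu+r$. It remains to add the terms in which the new individual is a child of $i$.

Mutations at locus $k$, and deleterious mutations anywhere, give a ratio of class sizes at most 1. They contribute at most $\mu L^\alpha$.

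The remaining events have total rate at most $\mu+r$ and leave the weight unchanged. If the child's class is $\gamma'$, then $n'(\gamma')\ge\max\{n(\gamma'),1\}\ge(n(\gamma')+1)/2$. There are two cases.

* For a beneficial mutation at $j\ne k$, we have $\gamma'=\gamma+e_j$. Then $\mu_j^+n/(n(\gamma')+1)$ is one of the terms of $J(\gamma')$, and different $u$ give different $\gamma'$.
* In a recombination, the child takes a set $S\not\ni k$ of loci from a partner, at rate $(r_S+r_{S^c})/N$ for each partner. Here $n\le n_{S^c}(\gamma')$. A given $\gamma'$ arises from at most $n_S(\gamma')$ partners, and from at most one $u$ for each partner.

So, for these events, the average over $u$ of $\sum\text{rate}\cdot n/n'(\gamma')$ is at most $2\mathcal J$. By Jensen's inequality they contribute at most $C\mathcal J^\alpha$ to the average of (13). ∎

Start a system of marks at each grid time $t$. By the maximal inequality and a union bound, w.h.p. $Z_{t'}\le e^{o(L)}Z_t$ for all these systems and all $t'\ge t$. We also use $\sum_i1/n(g^i)\le|\mathcal B|=e^{o(L)}$.

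**Proof of (D).** Start with $\kappa_i=g^i_k$ and $\omega_i=1$. Then $Z_t\le N^{1-\alpha}|\mathcal B|=e^{o(L)}$. So at time $t'$ every individual satisfies
$$n_{t'}(\gamma^i-h\mathbf 1)\ge\Theta_i^{-1}\ge\omega_ie^{-o(L)} .$$
Along its line, $\kappa$ is the running minimum of $x$. In rescaled units, $x(u)-\kappa(u)\le p(u)-p(t)$. Since $h=o(q)$, this gives (D).

**Proof of (B).** Start with $\kappa_i=g_k^i\wedge z_k(t)$ and $\omega_i=1/(\Theta_in(g^i))$, so that $Z_t\le|\mathcal B|$. Repeatedly wait for time $L^{-1/4}$, then wait until $\mathcal J\le L^2$, and then reset every $\kappa_i$ to the current value of $g^i_k\wedge z_k$. By (12), w.h.p. the gaps between resets are at most $2L^{-1/4}$.

Stop the process if (11) fails. When a reset changes a class $\gamma$ to $\gamma'$, (11) gives $P(\gamma')\ge r_{\{k\}}e^{-L^{0.6}}n(\gamma)$. Since $J(\gamma')\le h^KL^2$ and $n(\gamma')\ge1$, we get $n(\gamma)/n(\gamma')\le e^{2L^{0.6}}$. For $K=1$ this follows directly from (11).

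There are at most $L^{1/4+o(1)}$ resets, so together they multiply $Z$ by at most $e^{o(L)}$. Hence w.h.p. we still have $Z_{t'}\le e^{o(L)}$. Since $\Theta_i\ge1/N$,
$$\sum_i\omega_i(t')\le Ne^{o(L)} .$$
Sum this over all starting times $t$. By (11), some individual with $g_k\ge z_k(t')$ has $\omega_i(t')\le e^{o(L)}$ for every starting time.

In rescaled units, $L^{-1}$ times the logarithm of its initial weight is at least the left side of (B), up to $o(1)$. If $\sigma$ is the last reset, or the starting time, before $u$, then
$$x(u)-\kappa(u)\le(x(u)-z_k(u))^++\big(p(u)-p(\sigma)\big)+\big(z_k(u)-z_k(\sigma)\big).$$
The last two terms integrate to $o(1)$. This gives (B), and completes the proofs of Proposition 4 and Theorem 1. ∎

## 4. Proof of Theorem 2

The idea is that a good allele, once moved onto random backgrounds, can copy the subsequent history of the whole population. It needs to be moved again only after a time of order $L/W$.

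Put $V_1=c_0L^3/\ell^4$ and $T=C_1\ell$. We choose $C_1$ large and then $c_0$ small. Assume $V\le V_1$, since otherwise there is nothing to prove. We show that $V\ge cKL/\ell^2$.

By Lemmas 1 and 2, we may work in a box of radius $B\le L^C$, in which all fitness differences are at most $\Lambda/2$, with $\Lambda=L^C$. These exponents depend only on $A$. Up to $o(1)$, the mean $m(t)-m(0)$ equals the nondecreasing process $\int_0^t\mathcal Am$, whose expectation is $Vt$.

**Step 1: a linear representation.** Use a grid of mesh $\delta\sim N^{-1/10}$, and fix a locus $k$. At each grid time $t$, define a random map $\varphi_t$ on genotypes:

* With probability $\delta\mu_j^+$, it adds $e_j$.
* For $S\not\ni k$, with probability $\delta(r_S+r_{S^c})$, it overwrites the $S$-coordinates by those of a sample from $\pi_t$.
* Otherwise it is the identity.

Given the population process, these maps are independent. For an integer ceiling $H$, define
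$$Q^H_{t,t'}\psi(g)=E\Big[\exp\Big(\delta\sum_{t\le u<t'}\big(f(\xi_u)\wedge H-m(u)\big)\Big)\psi(\xi_{t'})\Big],$$
where $\xi_t=g$, $\xi_{u+\delta}=\varphi_u(\xi_u)$, and $E$ averages over the maps only.

Fix $\psi:\mathbb Z^K\to[0,1]$. Outside an event of probability $e^{-\sqrt N}$,
$$\pi_{t+\delta}(\psi)=\pi_t(Q^H_{t,t+\delta}\psi)+O(\Lambda^2\delta^2)\qquad\text{if }H\ge f_{(1)}(t).\tag{14}$$
Indeed, at most $C\Lambda N\delta$ events occur in the step, so $\pi$ moves by at most $C\Lambda\delta$ in total variation. The martingale increment of $\pi(\psi)$ is at most $\delta^2$, by Bernstein's inequality. Both sides therefore equal $\pi_t(\psi)+\delta\,\mathcal A\pi_t(\psi)$ up to the stated error.

Let $\psi$ be the indicator of a half-line in coordinate $k$. Consider all functions
$$g\mapsto\exp\Big(\delta\sum_{i<n}\big(f(\xi_i)\wedge H-H\big)\Big)\psi(\xi_n),\qquad \xi_0=g,\quad n\le1/\delta,$$
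obtained from deterministic sequences of maps with at most $L$ non-identity terms. Take the donors from the box, and take $H$ and the endpoint of the half-line within a fixed power of $L$ of the corresponding values at its centre. There are at most $\exp(L^C)$ such functions. So w.h.p. (14) holds for all of them, at all grid times and for all $k$.

In a time interval of length at most 1, more than $L$ non-identity maps occur with probability at most $1/N$. Apart from this event, $Q^H_{u,t'}\psi$ is $\exp(\delta\sum(H-m))$ times an average of functions in our family. The averaging weights depend on the future, but (14) holds for the whole family at once. Telescoping gives
$$|\pi_{t'}(\psi)-\pi_t(Q^H_{t,t'}\psi)|\le N^{-1/15}\tag{15}$$
whenever $t'-t\le1$, $H\ge\max_{[t,t']}f_{(1)}$ and $(t'-t)(H-\min_{[t,t']}m)\le L/50$.

**Step 2: growth in a calm window.** Call a grid interval $[t,t']$ of length $\tau\in[4/\Lambda,1]$ *calm* if some integer $H\ge\max_{[t,t']}f_{(1)}$ has $\tau(H-\min_{[t,t']}m)\le L/100$.

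We claim that for a calm window, a level $x$ within $L$ of the range of the box, and $0\le j\le L$,
$$\pi_{t'}(g_k\ge x+j)\ge\pi_t(g_k\ge x)\exp\Big(-\lambda(j+1)+\min\Big\{s\tau\big(x+j-\bar x_k(t')\big)^+,\frac L{100}\Big\}\Big)-N^{-1/15}.\tag{16}$$
Here $\lambda=C\ell$, with $C$ depending only on $s$ and $A$.

Put $x_0=\lceil\bar x_k(t')\rceil$. If $x+j<x_0$, the left side is at least $1/(2B+1)$, and (16) holds. Otherwise use (15) with the ceiling $H'=H+\lfloor L/(100\tau)\rfloor$, and keep only the following paths. They start with $g_k\ge x$. Their first $j+1$ non-identity maps occur within time $2/\Lambda$, and consist of $j$ mutations at $k$ followed by an overwrite of all other loci, at a time $u$. Such maps have probability at least $e^{-C\ell(j+1)}$. The exponential weight up to time $u+\delta$ is bounded below by a constant.

Compare the continuation $\xi'$ of such a path with the path $\xi$ started from the donor sampled at time $u$, using the same later maps. The two paths agree off locus $k$. If $\xi$ ends at a level at most $x_0$, then $\xi'_k-\xi_k\ge x+j-x_0$ throughout, and so
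$$f(\xi')\wedge H'\ge f(\xi)\wedge H+\min\{s(x+j-x_0),\,H'-H\}.$$
The donor has law $\pi_u$, which is within $C\Lambda\delta$ of $\pi_{u+\delta}$. By (15) with ceiling $H$, the paths $\xi$ ending at a level at most $x_0$ have total weight at least
$$\pi_{t'}(g_k\le x_0)-2N^{-1/15}\ge1/(4B).$$
These bounds give (16).

**Step 3: counting windows.** Divide $[0,T]$ into intervals $I$ of length $\tau_1\sim\sqrt{L/V_1}$. Let $D_I=1+\max_If_{(1)}-\min_Im$. Then $D_I$ is at most the sum of 2, the value of $W$ at the right endpoint, $\int_I\mathcal Am$, and the downward movement of $f_{(1)}$ in $I$. By Lemma 1, this sum has mean at most $CL/\tau_1$.

Splitting $I$ into $\lceil200\tau_1D_I/L\rceil$ nearly equal grid intervals gives calm windows. The expected total number is at most $CT/\tau_1\le CC_1\sqrt{c_0}\,q$. Put $j=\lfloor L/(1000\lambda)\rfloor$. If $c_0$ is small, then with probability at least $1/3$ there are at most $j$ windows and all the preceding estimates hold.

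On this event, for each $k$, apply (16) in the first window with $x=\lfloor\bar x_k(0)\rfloor$ and this $j$. In the later windows apply it to the level $x+j$, with no further mutations. The total loss in the exponent is at most $L/200$. In particular, the additive error costs at most a factor 2 in each window.

Frequencies are at most 1, so the gains in (16) sum to at most $L/200$. The cap $L/100$ is therefore never reached, and
$$\sum_{\text{windows}}s\tau\big(\bar x_k(0)+j-1-\bar x_k(t')\big)\le L/200 .$$
Summing over $k$ gives
$$m(T)-m(0)\ge sK(j-1)-\frac{KL}{200T}-1\ge\frac{sKj}2$$
if $C_1$ is large. Hence $VT\ge\frac13(sKj/2-1)$, and $V\ge cKL/\ell^2$. ∎

## 5. Proof of Theorem 3

Crossovers no longer fall at the boundaries between loci. We deal with this by smoothing the boundaries.

Suppose $V\le c_0L^2/\ell^3$. Put $j=\lfloor\varepsilon q\rfloor$ and $T=4\ell/(s\varepsilon)$. Divide $[0,T]$ into $j$ rounds of length $\delta=T/j$, and call their endpoints grid times. We choose $\varepsilon$ small and then $c_0$ small, and derive a contradiction for large $N$. The constants $C$ do not depend on $\varepsilon$ or $c_0$.

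**Step 1: preliminary bounds.** For an ordered pair $(g,g')$ of individuals, let
$$F(c)=s\,g([0,c])+s\,g'((c,1]).$$
This is the fitness of their recombinant with cut $c$, which is produced at rate $(r/N)\,dc$. Let $X$ be the average of $(F(c)-f_{(1)})^+$ over all pairs and cuts.

Since $\mathcal Af_{(1)}\ge rNX-\nu G$, we have $\mathbb EX\le CV_*/N$. So w.h.p. $X\le N^{-1/2}$ outside a set of times of measure at most $N^{-1/3}$. By Lemma 1 and Markov's inequality, w.h.p. also
$$f_{(1)}\le m(0)+L^2\quad\text{on }[0,T].\tag{17}$$

Write $m-m(0)$ as the sum of a nondecreasing part, due to selection and mutation, and a part due to resampling and crossover. The jumps of the second part have the form $\Delta/N$ and occur at total rate $(1+r)N$. Their law is symmetric, as one sees by interchanging the parents. Also $\Delta^+$ is at most the excess of the new fitness over $f_{(1)}$, plus $W+|m-f_{\rm target}|$. So the average of $\min\{\Delta^2/N,|\Delta|\}$ is at most
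$$C\big(X+(W^2+\operatorname{Var}_\pi f)/N\big).$$
We have $\mathbb E\operatorname{Var}_\pi f\le V$. Stopping when (17) fails or $m<m(0)-1$, we conclude that the second part is uniformly $o(1)$ w.h.p.

The nondecreasing part has mean $VT$ at time $T$. If $c_0$ is small, then with probability at least $1/3$,
$$\delta\,(m(T)-m(0))\le\varepsilon L.\tag{18}$$
We work on this event, intersected with the high-probability events of the proof.

**Step 2: smoothed loci.** Put $M=\lceil L^2\rceil$ and $I_k=[(k-1)/M,k/M]$. Define
$$P_k(g)=sM\int_{I_k}g([0,c])\,dc\quad(1\le k\le M),\qquad P_0=0,\qquad P_{M+1}=f .$$
For $0\le k\le M$, the triple $\mathbf a_k=(P_k,\ P_{k+1}-P_k,\ f-P_{k+1})$ sums to $f$. A *$k$-class* is the set of individuals whose triple is coordinatewise at least three given thresholds. A mutation within $1/(2M)$ of $k/M$ raises the middle coordinate by at least $s/2$, and lowers neither of the others.

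By Jensen's inequality, averaging over partners and over cuts in $I_k$, every individual satisfies
$$P_k\le\pi(P_k)+W+MNX,\qquad f-P_k\le m-\pi(P_k)+W+MNX.\tag{19}$$
W.h.p. $W+MNX\le L^6$ at all grid times.

At a grid time $t$, the individuals with $f\ge m-1$ have frequency at least $1/(W+1)$. By (19), their triples lie in at most $L^C$ unit cubes for each $k$. By the pigeonhole principle, one of these individuals, $\zeta_t$, has the following property: for every $k$, the $k$-class with thresholds $\mathbf a_k(\zeta_t)-(1,1,1)$ has frequency at least $L^{-C}$. Call these the *reference classes*.

By Lemma 3(iii), (17) and (18), each reference class still has frequency at least $e^{-2\varepsilon L}$ at the next grid time. Applying (19) to one of its members shows that $P_k(\zeta_t)$ changes by at most $CL^6$ per round. It follows that all thresholds used below sum to within $CL^7$ of $f_{(1)}$. So Lemma 3 applies with $\Lambda=L^8$.

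**Step 3: crossovers almost respect the smoothed loci.** Consider two sets of individuals, each of frequency at least $N^{-1/10}$. Suppose that
$$P_k(g)+(f-P_k)(g')\ge f_{(1)}-\Lambda$$
for all $g$ in the first set and $g'$ in the second. The left side is the average of $F$ over $I_k$.

If $X\le N^{-1/2}$, then for at least half of these pairs, $(F-f_{(1)})^+$ has average at most $1/(2L)$ over $I_k$. Fix such a pair. Put $\eta=1/(8L\Lambda)$, and let $F_\eta$ be an upper $\eta$-quantile of $F$ on $I_k$. By Markov's inequality, $f_{(1)}-F_\eta\le4\Lambda$. So every cut $c\in I_k$ with $F(c)\ge F_\eta$ satisfies
$$M\int_{I_k}(F(u)-F(c))^+du\le\frac1{2L}+4\eta\Lambda=\frac1L .$$
These cuts have measure at least $\eta/M$. For the recombinant $g''$ at such a cut,
$$P_k(g'')-P_k(g)=M\int_{I_k\cap(c,1]}(F(c)-F(u))\,du\ge-1/L,$$
$$(f-P_k)(g'')-(f-P_k)(g')=M\int_{I_k\cap[0,c)}(F(c)-F(u))\,du\ge-1/L .$$
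Moreover $P_i(g'')=P_i(g)$ for $i<k$, and $(f-P_i)(g'')=(f-P_i)(g')$ for $i>k$.

Now take a $k$-class of frequency at least $N^{-1/20}$ at the start $t$ of a round. Cross it with the reference class, first in $I_k$ and then in $I_{k+1}$. For $k=0$ or $k=M$, only one crossover is needed. By Lemma 3(i) and (ii), after time $2/\Lambda$ we obtain a $k$-class with these properties:

* Its outer thresholds are the outer coordinates of $\mathbf a_k(\zeta_t)$, minus 2.
* Its middle threshold has fallen by at most $2/L$.
* Its log-frequency has fallen by at most $C\ell$.

**Step 4: every block must advance.** Fix $k$, and let $x_k(t)$ be the middle coordinate of $\mathbf a_k(\zeta_t)$. For grid times $t$, put
$$x^*=x_k(0)+sj/2,\qquad D(t)=\delta\sum_{u<t}\big(x^*-x_k(u)\big).$$
Let $t_*$ be the first grid time at which $D$ is minimal.

We first find a $k$-class with middle threshold $x^*-1$ and frequency at least $e^{-C\varepsilon L}$.

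* If $t_*>0$, then $x_k(t_*-\delta)>x^*$. The reference class from time $t_*-\delta$ supplies such a class at time $t_*$.
* If $t_*=0$, add $j$ mutations near $k/M$ to the reference class, by Lemma 3(i) and (ii). This takes time $j/\Lambda\ll\delta$ and costs at most $Cj\ell$. No crossovers are then needed in the first round.

In each round from $t_*$ on, refresh the outer thresholds by Step 3, and then use Lemma 3(iii). The thresholds sum to at least $m(t)+x^*-x_k(t)-C$. So the log-frequency changes during the round by at least
$$\delta\big(x^*-x_k(t)\big)-\delta\big(m(t+\delta)-m(t)\big)-C\ell .$$
By (18), at each later grid time $t$ it is at least $D(t)-D(t_*)-C\varepsilon L$. For small $\varepsilon$ this exceeds $-L/20$, so the iteration continues until $T$. Within a round, the lower bound from Lemma 3(iii) can be taken linear in time, so the class also stays large between grid times.

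Although $t_*$ depends on the future, the construction is adapted for each fixed $k$ and starting time. A union bound covers all these choices.

Frequencies are at most 1, and $D(t_*)\le0$. Hence $D(T)\le C\varepsilon L\le L$ for every $k$. Average this over $0\le k\le M$. Since $\sum_kx_k(t)=f(\zeta_t)$, (17) gives
$$T\Big(\frac{sj}2-\frac{L^2+1}{M+1}\Big)\le L .$$
The left side is $(2+o(1))L$, a contradiction. This proves the lower bound on $V$.

When $r=0$, the fitnesses follow the one-locus model, so $V_{\rm asex}\sim2s^2L/\ell^2$ by Theorem 1. This gives the stated ratio. ∎
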